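\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\W}{\mathcal W_2}
\newcommand{\J}{\mathcal J}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{The Exact Order of the Wasserstein Gaussian Approximation for Non-stationary Time Series of Diverging Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
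\maketitle

\begin{abstract}
We determine, up to constant factors, the worst-case 2-Wasserstein distance between the normalized sum of $n$ observations of a $d$-dimensional non-stationary time series and a Gaussian vector with the same non-degenerate covariance matrix. The coordinates have $p$ moments, and the tail sums of their physical dependence measures decay with exponent $\chi$. For all $p>2$, $\chi>0$ and $d\le n$, the order is $\sqrt d\,(d/n)^{\min\{1/2,\,(p-2)/4,\,\chi\}}$, modified in two regimes by logarithmic factors that we also identify exactly. In particular, four moments and $\chi>1/2$ give the rate $d/\sqrt n$ of independent data, and neither exponent can be lowered. Liu, Yang and Zhou obtained at best $dn^{1/p-1/2}\log n$ under $p$ moments, and required $\chi>1$.
\end{abstract}

\section{Introduction}

A Gaussian approximation (GA) in the 2-Wasserstein distance controls all Lipschitz statistics of a sample mean at once, including thresholded estimators. For a high-dimensional non-stationary (HDNS) time series, the error depends on the length of the series, its dimension, its tails and its memory. This paper finds the exact order of the error as a function of all four.

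Let $\{x_i\}_{i=1}^n$ be a centered time series in $\R^d$, put $X_n=\sum_{i=1}^nx_i$, and let $Y_n$ be a centered Gaussian vector with $\Cov(Y_n)=\Cov(X_n)$. We study
\[
\W(X_n/\sqrt n,Y_n/\sqrt n)=\inf\big\{\E|X_n-Y_n|^2/n\big\}^{1/2},
\]
where the infimum runs over all couplings and $|\cdot|$ is the Euclidean norm.

\subsection{Earlier work on Wasserstein GA}

For independent scalar observations with four moments the rate is $n^{-1/2}$ \citep{Rio}. For bounded i.i.d.\ vectors of length $O(\sqrt d)$, \citet{Zhai} and \citet{EMZ} proved the rate $d/\sqrt n$ up to logarithms, and \citet{Zhai} showed that this order cannot be improved. \citet{Bonis} obtained a fourth-moment bound without logarithm in the isotropic case. Recently \citet{FSWW} reached $d/\sqrt n$ for independent vectors under four moments and a general non-degenerate covariance; see also \citet{Ruan}.

For dependent scalar data, \citet{HL} obtained the rate $n^{-1/2}$ in $\W$ for mixing sequences and dynamical systems. \citet{Jirak23,Jirak26a,Jirak26b} studied Berry--Esseen and Wasserstein bounds for scalar stationary Bernoulli shifts under sharp or almost sharp dependence conditions. \citet{ZX} gave multivariate Wasserstein rates under local dependence and for Markov chains. For GA on rectangles, \citet{JPW} showed that $1/2$ is the critical decay exponent for stationary series.

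For HDNS time series, a Wasserstein bound was proved by \citet{MS}. The closest work to ours, and the best result we know for this class, is Theorem 3.1 of \citet{LYZ}. It assumes that $\Cov(X_n/\sqrt n)$ is uniformly non-degenerate, that the coordinates have $p>2$ moments, and that the tail sums of their physical dependence measures decay with an exponent $\chi>1$. Its conclusion is
\begin{equation}\label{eq:LYZ}
\W(X_n/\sqrt n,Y_n/\sqrt n)=O(dn^{1/r-1/2}\log n),
\end{equation}
where $r=r(p,\chi)\le p$, with equality for large $\chi$. With exponential moments and geometrically decaying dependence, their bound is $O(dn^{-1/2}\log^5n)$.

\subsection{The exact rate for HDNS time series}

We make two contributions. The first is an upper bound in the setting of \citet{LYZ} that is valid for every $p>2$ and every $\chi>0$. Under the hypotheses of \eqref{eq:LYZ} it gives $O(d/\sqrt n)$ if $p\ge4$ and $O(d^{p/4}n^{-(p-2)/4})$ if $p<4$. Thus it improves \eqref{eq:LYZ} by a power of $n$ for every $p$. The rate $n^{1/p-1/2}$ was regarded in \citet{LYZ} as nearly optimal, by comparison with the Koml\'os--Major--Tusn\'ady approximation. That approximation couples the whole path of partial sums, and a single sum can be coupled more closely.

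The second is a matching lower bound for all $p$, $\chi$, $d$ and $n$ with $d\le n$. The two bounds agree up to constants, including a logarithmic loss at $\chi=1/2$ and a logarithmic gain when $p<4$. For $p\ge4$ we also characterize the monotone dependence profiles that guarantee the rate $d/\sqrt n$.

The proof starts from a transport inequality of \citet{FSWW}, in the form given by \citet{Ruan}. As in \citet{Bonis} and \citet{FK}, we estimate the resulting score by exchangeability, and as in \citet{FSWW} we bound the mean of the remainder by Bessel's inequality. Resampling one innovation at a time to represent a covariance is in the spirit of \citet{Chatterjee}. The main additional step is a variance bound for the random matrix that this resampling produces (Lemma \ref{lem:T}). It treats dependence on the past and on the future by two different dyadic decompositions, and it replaces truncation of the observations by stopping of a quadratic variation. A further argument, showing that rare jumps of moderate size cannot be detected from the sum, gives the logarithmic gain.

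Section \ref{sec:prelim} fixes the model and the assumptions, and Section \ref{sec:main} states the results. The upper bounds are proved in Appendices \ref{app:general} and \ref{app:main} and the lower bounds in Appendix \ref{app:lower}. Appendix \ref{app:prelim} collects the known tools.

\section{Preliminary}\label{sec:prelim}

For a matrix, $|\cdot|$ is the operator norm and $|\cdot|_F$ the Frobenius norm; $\preceq$ is the positive semi-definite order. We put $\|X\|_q=(\E|X|^q)^{1/q}$, with the Frobenius norm if $X$ is a matrix. The relation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on the parameters of the assumptions but not on $n$, $d$ or the series. We write $a\asymp b$ if $a\lesssim b\lesssim a$. Throughout,
\[
1\le d\le n,\qquad m=n/d,\qquad S=X_n/\sqrt n,\qquad \Sigma=\Cov(S),\qquad G=Y_n/\sqrt n .
\]

The observations are centered and have the form
\[
x_i=(x_{i,1},\dots,x_{i,d})^\top=\mathcal G_i(\dots,e_{i-1},e_i),\qquad i=1,\dots,n,
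\]
where the $e_k$ are i.i.d.\ and the measurable maps $\mathcal G_i$ may depend on $n$. Let $\{\hat e_k\}$ be an independent copy of $e=\{e_k\}$. For a function $X$ of the two sequences, $X^{(k)}$ denotes its value after $e_k$ and $\hat e_k$ are interchanged. The physical dependence measures of \citet{Wu} and their tail sums are
\[
\theta_{l,j,q}=\max_{1\le i\le n}\|x_{i,j}-x_{i,j}^{(i-l)}\|_q,\qquad
\Theta_{l,q}=\max_{1\le j\le d}\sum_{k\ge l}\theta_{k,j,q},\qquad l\ge0 .
\]

\begin{assumption}\label{as:cov}
$\Sigma\succeq\lambda_*I$ for a constant $\lambda_*>0$.
\end{assumption}

\begin{assumption}\label{as:dep}
For constants $p>2$ and $K<\infty$, one of the following holds:
\begin{itemize}
\item[(a)] $\Theta_{l,p}\le K(l+1)^{-\chi}$ for all $l\ge0$, where $\chi>0$;
\item[(b)] $\sum_{l\ge0}\Theta_{l,p}/(l+1)\le K$.
\end{itemize}
\end{assumption}

Condition (a) implies (b) with another $K$. No separate moment condition is needed, because $\|x_{i,j}\|_p\le\Theta_{0,p}$. Assumption \ref{as:dep} is coordinatewise, so $|\Sigma|$ may be of order $d$. Assumption \ref{as:cov} concerns only the full sum, so sums over shorter periods may be degenerate. The hypotheses of \citet[Theorem 3.1]{LYZ} imply Assumptions \ref{as:cov} and \ref{as:dep}(a) with $\chi>1$.

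\section{Gaussian Approximation for HDNS Time Series}\label{sec:main}

\subsection{Polynomially decaying dependence}

Define
\begin{equation}\label{eq:rate}
\Lambda=d\Big(\frac dn\Big)^{p/2-1},\qquad
r_{n,d}=\frac d{\sqrt n}\sum_{1\le l\le n/d}l^{-1/2-\chi}
+\frac{\Lambda^{1/2}}{\{\log(\mathrm e+1/\Lambda)\}^{(p-2)/4}} .
\end{equation}

\begin{theorem}\label{thm:main}
Let $p>2$ and $\chi>0$. The following hold for all $1\le d\le n$.
\begin{itemize}
\item[(i)] Under Assumptions \ref{as:cov} and \ref{as:dep}(a), with $C=C(p,\chi,K,\lambda_*)$,
\[
\W(X_n/\sqrt n,Y_n/\sqrt n)\le C\,r_{n,d}.
\]
\item[(ii)] There is a series with $\Sigma\succeq I$ and $\theta_{l,j,p}\le K_0(l+1)^{-1-\chi}$ for all $l,j$, such that
\[
\W(X_n/\sqrt n,Y_n/\sqrt n)\ge c\,r_{n,d}.
\]
Here $K_0=K_0(p)<\infty$ and $c=c(p,\chi)>0$.
\end{itemize}
\end{theorem}

There are four regimes:
\[
r_{n,d}\asymp
\begin{cases}
d/\sqrt n, & p\ge4,\ \chi>1/2,\\[2pt]
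(d/\sqrt n)\log(\mathrm e n/d), & p\ge4,\ \chi=1/2,\\[2pt]
\sqrt d\,(d/n)^{\chi}, & \chi<1/2,\ \chi\le(p-2)/4,\\[2pt]
\sqrt d\,\big[d/\{n\log(\mathrm e+1/\Lambda)\}\big]^{(p-2)/4}, & p<4,\ \chi>(p-2)/4 .
\end{cases}
\]
Hence the error tends to zero uniformly over the class if and only if
\[
d=o\big(n^{\min\{1/2,\ 1-2/p,\ 2\chi/(1+2\chi)\}}\big),
\]
except in the second regime, where the condition is $d=o(\sqrt n/\log n)$. For example, with four moments and short memory, \eqref{eq:LYZ} requires $d=o(n^{1/4}/\log n)$, whereas the exact range is $d=o(n^{1/2})$. With three moments the two exponents are $1/6$ and $1/3$.

\subsection{General dependence profiles}

Apart from the logarithmic gain, part (i) is a consequence of the following bound. It needs no particular form of decay, and it separates the roles of dependence in $\mathcal L^2$ and in $\mathcal L^p$.

\begin{theorem}\label{thm:general}
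Let Assumptions \ref{as:cov} and \ref{as:dep}(b) hold with $2<p\le4$, and put
\[
\ve=m^{-1/2}\sum_{0\le l\le m}\frac{\Theta_{l,2}}{(l+1)^{1/2}},\qquad
\kappa=m^{1/p-1/2}\sum_{0\le l\le m}\frac{\Theta_{l,p}}{(l+1)^{1/2+1/p}} .
\]
Then $\W^2(X_n/\sqrt n,Y_n/\sqrt n)\le Cd(\ve^2+\kappa^p)$, with $C=C(p,K,\lambda_*)$.
\end{theorem}

Call a non-increasing summable sequence $\{\vartheta_l\}_{l\ge0}$ with $\vartheta_0=1$ a \emph{profile}.

\begin{theorem}\label{thm:lower}
Let $p>2$ and let $\vartheta$ be a profile. There are $K_0=K_0(p)$ and $c=c(p,\vartheta)>0$ such that, for all $1\le d\le n$, some series with $\Sigma\succeq I$ and $\theta_{l,j,p}\le K_0\vartheta_l$ for all $l,j$ satisfies
\[
\W(X_n/\sqrt n,Y_n/\sqrt n)\ge c\bigg[\frac d{\sqrt n}\sum_{0\le l\le n/d}\sqrt{l+1}\,\vartheta_l
+\frac{\Lambda^{1/2}}{\{\log(\mathrm e+1/\Lambda)\}^{(p-2)/4}}\bigg].
\]
\end{theorem}

The second term and the summand $l=0$ come from i.i.d.\ examples. The example for the remaining summands is non-stationary, and we do not claim that it has a stationary counterpart in high dimension.

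Since $\sum_l(l+1)^{-1/2}\sum_{k\ge l}\vartheta_k\asymp\sum_l\sqrt{l+1}\,\vartheta_l$, Theorem \ref{thm:general} with $p=4$ and Theorem \ref{thm:lower} give the following.

\begin{corollary}
Let $p\ge4$, $K\ge K_0(p)$, and let $\vartheta$ be a profile. The bound $O(d/\sqrt n)$ holds uniformly over all $d\le n$ and all series with $\Sigma\succeq I$ and $\theta_{l,j,p}\le K\vartheta_l$ if and only if $\sum_l\sqrt l\,\vartheta_l<\infty$.
\end{corollary}

\begin{remark}
\citet{LYZ} also treat uniformly bounded exponential moments, with dependence measured in some $\mathcal L^p$, $p>2$. Both of their bounds in this case are improved. H\"older's inequality gives $\theta_{l,j,q}\lesssim\theta_{l,j,p}^{\,b}$ for every $0<b<\min(1,p/q)$. So geometric decay passes to $\mathcal L^4$, and $dn^{-1/2}\log^5n$ becomes $dn^{-1/2}$. If $\theta_{l,j,p}\lesssim(l+1)^{-1-\chi}$ with $\chi>1$, put $\gamma=\min(1/2,\chi/3)$ and $q=2+4\gamma$. Then $(1+\chi)\min(1,p/q)>3/2-1/q$, and Theorem \ref{thm:general} with $q$ moments gives $O(\sqrt d\,(d/n)^\gamma)$. This improves their $O(dn^{1/(4\chi)-1/2}\log^4n)$, because $\gamma>1/2-1/(4\chi)$.
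\end{remark}

\appendix

\section{Proof of Theorem \ref{thm:general}}\label{app:general}

In Section \ref{sec:prep} we pass to independent blocks and stop the quadratic variation within each block. Section \ref{sec:T} contains the main variance bound. Section \ref{sec:GA} turns it into a Wasserstein bound, and Section \ref{sec:summary} chooses the parameters. After rescaling the series, we assume in this appendix and the next that $\Sigma\succeq2I$.

\subsection{Preparation}\label{sec:prep}

Put $\omega_k=(e_k,\hat e_k)$, $\omega=\{\omega_k\}$ and
\[
\E_b=\E(\,\cdot\mid\omega_i,\ i\le b),\qquad \E^b=\E(\,\cdot\mid\omega_i,\ i>b),\qquad P^k=\E^{k-1}-\E^k .
\]
Conditional expectations given subfamilies of $\omega$ commute with one another and with the maps $X\mapsto X^{(k)}$. If $X$ is a function of $e$, then $P^kX=\E(X-X^{(k)}\mid e_i,\ i\ge k)$, and so
\begin{equation}\label{eq:proj}
\|P^kX\|_q\le\|X-X^{(k)}\|_q .
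\end{equation}
In particular, $2\le\Sigma_{jj}\le n^{-1}\sum_k(\sum_{i=1}^n\theta_{i-k,j,2})^2\le\Theta_{0,2}^2\le K^2$, where $\theta_{l,j,2}=0$ for $l<0$.

The operator $1-\E_b$ annihilates $x_i-x_i^{(k)}$ when $i\le b$. Also $\|X\|_q^2\le\sum_j\|X_j\|_q^2$ for a random vector $X$ and $q\ge2$. Hence, for $q\in\{2,p\}$ and $b\ge k$,
\begin{equation}\label{eq:basic}
\|S-S^{(k)}\|_q\le m^{-1/2}\Theta_{0,q},\qquad
\|(1-\E_b)(S-S^{(k)})\|_q\le2m^{-1/2}\Theta_{b-k+1,q}.
\end{equation}

\subsubsection{Block approximation}

Let $M\le m$ be a power of two and $n'=M\lceil n/M\rceil\le2n$. The letters $L,L'$ always range over $\{1,2,4,\dots,M\}$. Let $\J_L$ be the partition of $\{1,\dots,n'\}$ into integer intervals $(a,a+L]$; it has at most $2dm/L$ members. The members $B$ of $\J_M$ are called blocks, and $\omega_B=\{\omega_i\}_{i\in B}$. Define
\[
F_B=\E(S\mid\omega_B),\qquad F=\sum_BF_B .
\]
The $F_B$ are independent and centered, and $S-F$ is uncorrelated with $F$. Let $G_0\sim N(0,\Cov(S-F))$ be independent of $\omega$, and put $\tilde S=F+G_0$. Then $\Cov(\tilde S)=\Sigma$. The next lemma uses a standard reverse martingale argument; compare \citet[Lemma A1]{LL}, and see \citet{Jirak26b} for projections on independent blocks.

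\begin{lemma}\label{lem:block}
$\|S-\tilde S\|_2^2\lesssim dM^{-1}\sum_{l=1}^M\Theta_{l,2}^2$.
\end{lemma}

\begin{proof}
We have $\|S-\tilde S\|_2^2=2\sum_{k\le n'}\|P^k(S-F)\|_2^2$. If $k\in B=(b-M,b]$, then $P^kF=P^k\E_bS$. By \eqref{eq:proj} and \eqref{eq:basic}, $\|P^k(S-F)\|_2\le2m^{-1/2}\Theta_{b-k+1,2}$, and these terms sum to the stated order. If $k\le0$, then $P^kF=0$, and
\[
\sum_{k\le0}\|P^kS\|_2^2\le\frac1n\sum_{j=1}^d\sum_{k\le0}\Big(\sum_{i=1}^n\theta_{i-k,j,2}\Big)^2
\le\frac dn\sum_{l=1}^M\Theta_{l,2}^2+d\,\Theta_{M,2}^2 .
\]
The last step separates $k>-M$ from $k\le-M$. Since $M\le n$ and $\Theta_{l,2}$ is non-increasing, the lemma follows.
\end{proof}

For $1\le k\le n'$ put
\[
\Delta_k=F-F^{(k)},\qquad D_k=\E_k\Delta_k,\qquad\text{and}\qquad Q_B=\sum_{k\in B}|D_k|^2 .
\]
If $k\in B$, then $\Delta_k=\E(S-S^{(k)}\mid\omega_B)$. So \eqref{eq:basic} also holds with $\Delta_k$ in place of $S-S^{(k)}$. Moreover $D_k=f_k-f_k^{(k)}$ with $f_k=(\E_k-\E_{k-1})F$, and given $\{\omega_i\}_{i<k}$ the vectors $f_k,f_k^{(k)}$ are i.i.d.\ and centered. Therefore
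\begin{gather}
F_B=\E\Big(\sum_{k\in B}D_k\Bigm|e\Big),\qquad \Cov(F_B)=\frac12\sum_{k\in B}\E D_kD_k^\top,\label{eq:rep}\\
\E|F_B|^2\le\E Q_B\le K^2M/m,\qquad \sum_k\E|\Delta_k|^p\le2d\kappa^p .\label{eq:size}
\end{gather}

\subsubsection{Dyadic decompositions}

For $k\in J=(a,a+L]\in\J_L$ define
\[
D_{k,L}=\E^{a-L}D_k,\qquad \Delta_{k,L}=\E_{a+2L}\Delta_k,
\]
and set $D_{k,1/2}=0$ and $\Delta_{k,1/2}=D_k$. Then $D_{k,M}=D_k$ and $\Delta_{k,M}=\Delta_k$. Let
\[
\xi_J=\Big(\sum_{k\in J}|D_{k,L}-D_{k,L/2}|^2\Big)^{1/2},\qquad
\zeta_J=\Big(\sum_{k\in J}|\Delta_{k,L}-\Delta_{k,L/2}|^2\Big)^{1/2}.
\]
They measure the dependence at scale $L$ on the past and on the future. For $k\in J$, the vectors $D_{k,L}$ and $D_{k,L/2}$ involve only $\{\omega_i\}_{a-L<i\le a+L}$. Functions of these vectors therefore form a 1-dependent sequence indexed by $J\in\J_L$.

Put $\ve_L=(L/m)^{1/2}\Theta_{\lfloor L/2\rfloor,2}$ and $\kappa_L=(L/m)^{1/2-1/p}\Theta_{\lfloor L/2\rfloor,p}$. Monotonicity of $\Theta_{l,q}$ in $l$ gives
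\begin{equation}\label{eq:dyadic}
\sum_L\ve_L\lesssim\ve,\qquad \sum_L\kappa_L\lesssim\kappa,\qquad \sum_L\Theta_{\lfloor L/2\rfloor,2}\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:xi}
For $J\in\J_L$ and $q\in\{2,p\}$, $\|\xi_J\|_q+\|\zeta_J\|_q\lesssim(L/m)^{1/2}\Theta_{\lfloor L/2\rfloor,q}$. Consequently
\begin{equation}\label{eq:xi}
\frac Lm\sum_{J\in\J_L}\E(\xi_J^2+\zeta_J^2)\lesssim d\ve_L^2,\qquad
\sum_{J\in\J_L}\E(\xi_J^p+\zeta_J^p)\lesssim d\kappa_L^p .
\end{equation}
\end{lemma}

\begin{proof}
For $k\in J=(a,a+L]$, the definitions give
\begin{equation}\label{eq:future}
\Delta_{k,L}-\Delta_{k,L/2}=\E_{a+2L}(1-\E_b)\Delta_k
\quad\text{for some } b\ge\max(a+L,\ k+\lfloor L/2\rfloor).
\end{equation}
The bound for $\zeta_J$ follows from \eqref{eq:basic} and the triangle inequality in $\mathcal L^{q/2}$. The bound for $\xi_J$ with $L=1$ also follows from \eqref{eq:basic}.

Let $L\ge2$ and let $J'=(a',a'+L/2]$ be either half of $J$. Put
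\[
X=(\E^{a-L}-\E^{a'-L/2})(1-\E_{a'})F=\sum_{a-L<i\le a'-L/2}P^i(1-\E_{a'})F .
\]
This is a sum of at most $L$ reverse martingale differences. By \eqref{eq:proj} and \eqref{eq:basic}, each has $\mathcal L^q$ norm at most $2m^{-1/2}\Theta_{L/2,q}$. Lemma \ref{lem:mart} gives $\|X\|_q\lesssim(L/m)^{1/2}\Theta_{L/2,q}$.

For $k\in J'$ we have $D_{k,L}-D_{k,L/2}=h_k-h_k^{(k)}$, where $h_k=(\E_k-\E_{k-1})X$. The martingale differences $h_k$ and $h_k^{(k)}$ have the same conditional law given $\{\omega_i\}_{i<k}$. So the last expression in \eqref{eq:BR} is the same for both sequences, and both square functions over $J'$ have $\mathcal L^q$ norm comparable to $\|\sum_{k\in J'}h_k\|_q\le\|X\|_q$. Adding the two halves completes the proof.
\end{proof}

For $J\in\J_L$ let
\[
N_J=\sum_{L'}N_{J,L'},\qquad N_{J,L'}=\Big(\sum_{k\in J}|D_{k,L'}-D_{k,L'/2}|^2\Big)^{1/2}.
\]
By the triangle inequality, $\sum_{k\in J}|D_{k,L'}|^2\le N_J^2$ for every $L'$. In particular $\sum_{k\in J}|D_k|^2\le N_J^2$.

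\begin{lemma}\label{lem:R}
There is $C_1\ge K$, depending only on $p$ and $K$, such that the variables $R_J=N_J\Ind\{N_J>C_1\sqrt{L/m}\}$, $J\in\J_L$, satisfy $\sum_{J\in\J_L}\E R_J^p\lesssim d\kappa^p$ for every $L$.
\end{lemma}

\begin{proof}
If $L'\le L$, then $N_{J,L'}^2=\sum_{J'\in\J_{L'},\,J'\subset J}\xi_{J'}^2$. Put $R_{J,L'}=|N_{J,L'}^2-\E N_{J,L'}^2|^{1/2}$. By Lemma \ref{lem:xi},
\[
N_{J,L'}\le C\sqrt{L/m}\;\Theta_{\lfloor L'/2\rfloor,2}+R_{J,L'} .
\]
By 1-dependence, \eqref{eq:vBE} with exponent $p/2$, and \eqref{eq:xi},
\begin{equation}\label{eq:RJL}
\sum_{J\in\J_L}\E R_{J,L'}^p\lesssim\sum_{J'\in\J_{L'}}\E\xi_{J'}^p\lesssim d\kappa_{L'}^p .
\end{equation}
If $L'>L$, put $R_{J,L'}=N_{J,L'}$. Then \eqref{eq:RJL} holds as well, since $\sum_{J\subset J'}N_{J,L'}^p\le\xi_{J'}^p$. By \eqref{eq:dyadic}, $N_J\le C_0\sqrt{L/m}+\sum_{L'}R_{J,L'}$ for a constant $C_0$. With $C_1=\max(2C_0,K)$ we get $R_J\le2\sum_{L'}R_{J,L'}$. Minkowski's inequality and \eqref{eq:dyadic} finish the proof.
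\end{proof}

\subsubsection{Truncation by stopping}

From now on let $M$ and a number $\beta>0$ satisfy
\begin{equation}\label{eq:admissible}
C_1^2M/m\le\beta^2\le1 .
\end{equation}
For each block $B$ and $k\in B$ define
\[
w_k=\Ind\Big\{\sum_{i\in B,\ i\le k}|D_i|^2\le\beta^2\Big\},\qquad
U_B=\sum_{k\in B}(1-w_k)D_k,\qquad U=\sum_BU_B .
\]
Then $\sum_{k\in B}w_k|D_k|^2\le\beta^2$. Since $D_k^{(k)}=-D_k$ and $w_k^{(k)}=w_k$, both $\{w_kD_k\}$ and $\{(1-w_k)D_k\}$ are martingale difference sequences. The square function of $U_B$ vanishes unless $Q_B>\beta^2$, and in that case it is at most $Q_B^{1/2}\le R_B$. Lemmas \ref{lem:R} and \ref{lem:mart} give
\begin{equation}\label{eq:U}
\sum_B\E|U_B|^p\lesssim d\kappa^p,\qquad
\sum_B\p(Q_B>\beta^2)\lesssim\beta^{-p}d\kappa^p,\qquad
s:=\E|U|^2\lesssim\beta^{2-p}d\kappa^p .
\end{equation}

\subsection{Concentration of the resampling covariance}\label{sec:T}

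\begin{lemma}\label{lem:T}
The matrix $T=\frac12\sum_kw_kD_k\Delta_k^\top$ satisfies
$\E|T-\E T|_F^2\lesssim d\ve^2+\beta^{4-p}d\kappa^p$.
\end{lemma}

\begin{proof}
Telescoping $\Delta_k-D_k$ over the scales gives
\[
2T=\sum_L\sum_{J\in\J_L}O_J+\sum_B\Psi_B^w,\qquad
O_J=\sum_{k\in J}w_kD_k(\Delta_{k,L}-\Delta_{k,L/2})^\top,\quad
\Psi_B^w=\sum_{k\in B}w_kD_kD_k^\top .
\]

\emph{Dependence on the future.} For $J=(a,a+L]$, the matrix $O_J$ is a function of $\{\omega_i\}_{i\le a+2L}$, and $\E_{a+L}O_J=0$ by \eqref{eq:future}. So the $O_J$, $J\in\J_L$, are centered and orthogonal. By the Cauchy--Schwarz inequality,
\[
|O_J|_F^2\le\min(\beta,N_J)^2\zeta_J^2\le\big(C_1^2L/m+\beta^{4-p}R_J^{p-2}\big)\zeta_J^2 .
\]
H\"older's inequality, \eqref{eq:xi} and Lemma \ref{lem:R} yield
\[
\Big\|\sum_{J\in\J_L}O_J\Big\|_2^2\lesssim d\ve_L^2+\beta^{4-p}d\kappa^{p-2}\kappa_L^2 .
\]
Taking square roots and summing over $L$ with \eqref{eq:dyadic} gives the required bound for this part.

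\emph{Dependence on the past.} Let $\Psi_B=\sum_{k\in B}D_kD_k^\top$. Both $\Psi_B^w$ and $\E\Psi_B$ have Frobenius norm at most $\beta^2$, the latter by \eqref{eq:size} and \eqref{eq:admissible}. Also $\Psi_B^w=\Psi_B$ when $Q_B\le\beta^2$. Hence
\begin{equation}\label{eq:past}
\E|\Psi_B^w-\E\Psi_B^w|_F^2\le\E|\Psi_B^w-\E\Psi_B|_F^2
\le4\beta^4\p(Q_B>\beta^2)+\E\min\{4\beta^4,|\Psi_B-\E\Psi_B|_F^2\}.
\end{equation}
Write
\[
\Psi_B=\sum_L\sum_{J\in\J_L,\,J\subset B}V_J,\qquad
V_J=\sum_{k\in J}\big(D_{k,L}D_{k,L}^\top-D_{k,L/2}D_{k,L/2}^\top\big).
\]
The Cauchy--Schwarz inequality gives $|V_J|_F\le2\xi_JN_J$. Split $V_J=V_J'+V_J''$, where
\[
V_J'=V_J\Ind\big\{|V_J|_F\le2C_1\sqrt{L/m}\;\xi_J\big\}.
\]
Then $|V_J''|_F\le2\xi_JR_J$, and for fixed $L$ both $\{V_J'\}$ and $\{V_J''\}$ are 1-dependent. Let $\Psi'_{B,L}$ and $\Psi''_{B,L}$ be their centered sums over $J\subset B$. By \eqref{eq:vBE}, \eqref{eq:xi} and Lemma \ref{lem:R},
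\[
\sum_B\E|\Psi'_{B,L}|_F^2\lesssim d\ve_L^2,\qquad
\sum_B\E|\Psi''_{B,L}|_F^{p/2}\lesssim\sum_{J\in\J_L}\E(\xi_JR_J)^{p/2}\lesssim d(\kappa_L\kappa)^{p/2}.
\]
Summing over $L$ by Minkowski's inequality, we obtain $\Psi_B-\E\Psi_B=\Psi_B'+\Psi_B''$ with
\[
\sum_B\E|\Psi_B'|_F^2\lesssim d\ve^2,\qquad \sum_B\E|\Psi_B''|_F^{p/2}\lesssim d\kappa^p .
\]
The minimum in \eqref{eq:past} is at most a constant times $|\Psi_B'|_F^2+\beta^{4-p}|\Psi_B''|_F^{p/2}$. The $\Psi_B^w$ are independent, so summing \eqref{eq:past} over $B$ and using \eqref{eq:U} completes the proof.
\end{proof}

\subsection{Gaussian approximation}\label{sec:GA}

Let $Z\sim N(0,I)$ be independent of $(\omega,G_0)$. For $t>0$ put $S_t=\tilde S+\sqrt tZ$ and $A_t=\Sigma^{1/2}(\Sigma+tI)^{-3/2}$. For a family of random vectors $X_t$ define the seminorm
\[
[X_t]=\Big(\int_0^\infty t\,\E\big|A_t\E(X_t\mid S_t)\big|^2\,dt\Big)^{1/2}.
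\]
Lemma \ref{lem:transport} states that $\W^2(\tilde S,G)\le2[\tilde S-t^{-1/2}\Sigma Z]^2$. Since $\Sigma\succeq I$,
\begin{equation}\label{eq:A}
|A_t|\le\frac1{1+t},\quad |A_t\Sigma^{1/2}|^2\le\frac1{1+t},\quad
\int_0^\infty tA_t^2\,dt=\frac I2,\quad \int_0^\infty A_t^2\,dt=\frac{\Sigma^{-1}}2 .
\end{equation}

The next lemma is a closed-form substitute for the Hermite expansions of \citet{Bonis} and \citet{FK}.

\begin{lemma}\label{lem:swap}
There is a function $\Phi:\R^d\times\R^d\to\R$ with $\|\Phi(v,Z)\|_2\lesssim\min(|v|^3,|v|)$ for all $v\in\R^d$ such that, with $v_k=\Delta_k/\sqrt t$,
\[
\E(w_kD_k\mid S_t)=\E\big(w_kD_k\{\tfrac12v_k^\top Z+\Phi(v_k,Z)\}\bigm|S_t\big).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ and $\varphi'$ be the densities of $N(\tilde S,tI)$ and $N(\tilde S-\Delta_k,tI)$. Interchanging $e_k$ and $\hat e_k$ interchanges them. With $\eta=\frac12v_k^\top Z+\frac14|v_k|^2$ we have $\varphi(S_t)/\varphi'(S_t)=\mathrm e^{2\eta}$, so $1-\tanh\eta$ is the value of $2\varphi'/(\varphi+\varphi')$ at $S_t$. Let $X$ be an integrable function of $\omega$ with $X^{(k)}=-X$. For bounded measurable $f$,
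\[
\E\{X(1-\tanh\eta)f(S_t)\}=\int f(y)\,\E\Big\{X\,\frac{2\varphi(y)\varphi'(y)}{\varphi(y)+\varphi'(y)}\Big\}\,dy=0,
\]
because the fraction is invariant under the interchange. Apply this to $X=w_kD_k\{1+\psi(v_k)\}$, where $\psi(v)=\frac14|v|^2\Ind\{|v|\le1\}$. This gives the identity, with
\[
\Phi(v,z)=\{1+\psi(v)\}\tanh\big(\tfrac12v^\top z+\tfrac14|v|^2\big)-\psi(v)-\tfrac12v^\top z .
\]
Now fix $v$ and put $\eta=\frac12v^\top Z+\frac14|v|^2$. If $|v|\le1$, then $\Phi(v,Z)=\tanh\eta-\eta+\psi(v)\tanh\eta$. Its modulus is at most $|\eta|^3+|v|^2|\eta|$, and $\|\eta\|_6\lesssim|v|$. If $|v|>1$, then $|\Phi(v,Z)|\le1+|v^\top Z|/2$. The norm bound follows in both cases.
\end{proof}

Put
\[
H_t=\sum_kw_kD_k\Phi(v_k,Z),\qquad \bar H_t=\E(H_t\mid Z),\qquad \Sigma_U=\Cov(F)-\E T .
\]
Since $\E_k\Delta_k=D_k$, \eqref{eq:rep} gives $\Sigma_U=\frac12\sum_k\E(1-w_k)D_kD_k^\top$. Thus $0\preceq\Sigma_U\preceq\Sigma$ and $\tr\Sigma_U=s/2$. The Gaussian vector $G_0-t^{-1/2}\Cov(G_0)Z$ is independent of $(G_0+\sqrt tZ,\omega)$, so its conditional mean given $S_t$ is zero. By \eqref{eq:rep} and Lemma \ref{lem:swap}, the vector $\tilde S-t^{-1/2}\Sigma Z$ therefore has the same conditional mean given $S_t$ as
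\begin{equation}\label{eq:five}
U+t^{-1/2}(T-\E T)Z-t^{-1/2}\Sigma_UZ+(H_t-\bar H_t)+\bar H_t .
\end{equation}

For the first three terms, Jensen's inequality and \eqref{eq:A} give
\begin{gather*}
[U]^2\le s,\qquad [t^{-1/2}(T-\E T)Z]^2\le\E|T-\E T|_F^2,\\
[t^{-1/2}\Sigma_UZ]^2\le\tr(\Sigma_U\Sigma^{-1}\Sigma_U)\le\min(s,s^2).
\end{gather*}
The last step uses $\Sigma_U\Sigma^{-1}\Sigma_U\preceq\Sigma_U$ and $\Sigma^{-1}\preceq I$.

For the other two terms let $g(t)=\sum_k\E\Phi(v_k,Z)^2$. Given $Z$, the contributions of different blocks to $H_t$ are independent. Since $\sum_{k\in B}w_k|D_k|^2\le\beta^2$, we get $\E|H_t-\bar H_t|^2\le\beta^2g(t)$. Next, for every unit vector $u$ and every value of $Z$,
\[
(u^\top\Sigma^{-1/2}\bar H_t)^2\le\sum_k\E(u^\top\Sigma^{-1/2}D_k)^2\;\sum_k\E\{\Phi(v_k,Z)^2\mid Z\}.
\]
The first factor is at most $2$ by \eqref{eq:rep}. Maximizing over $u$ and using \eqref{eq:A},
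\begin{equation}\label{eq:Hbar}
\E|A_t\bar H_t|^2\le2g(t)/(1+t).
\end{equation}
For $x\ge0$, splitting the integral at $t=x^2$ shows that
\[
\int_0^\infty\frac t{1+t}\min\Big(\frac{x^6}{t^3},\frac{x^2}t\Big)dt\le x^2\log(1+x^2)+\min(x^4,x^2)\lesssim x^p .
\]
With \eqref{eq:size} we conclude that $[H_t-\bar H_t]^2\lesssim\beta^2d\kappa^p$ and $[\bar H_t]^2\lesssim d\kappa^p$.

\subsection{Summary}\label{sec:summary}

Collecting the terms of \eqref{eq:five} and using Lemma \ref{lem:T}, we have under \eqref{eq:admissible}
\begin{equation}\label{eq:master}
\W^2(\tilde S,G)\lesssim[U]^2+[\bar H_t]^2+\min(s,s^2)+d\ve^2+\beta^{4-p}d\kappa^p .
\end{equation}
The vector $\tilde S$ does not depend on $\beta$. Taking $\beta=1$ gives, whenever $C_1^2M\le m$,
\begin{equation}\label{eq:first}
\W^2(\tilde S,G)\lesssim d(\ve^2+\kappa^p).
\end{equation}

If $m<C_1^2$, the theorem is trivial, since $\W^2(S,G)\le2\tr\Sigma\le2d\Theta_{0,2}^2\le2C_1^2d\ve^2$. Otherwise let $M$ be the largest power of two with $C_1^2M\le m$. Then
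\[
\frac1M\sum_{l=1}^M\Theta_{l,2}^2\le\sum_L\frac LM\Theta_{L,2}^2\lesssim\sum_L\ve_L^2\lesssim\ve^2 .
\]
Lemma \ref{lem:block} and \eqref{eq:first} prove Theorem \ref{thm:general}. \qed

\begin{remark}\label{rem:loo}
For any block $B$, the bound \eqref{eq:first} also holds for $\tilde S-F_B$ and the Gaussian vector with its covariance. Indeed, $\Cov(\tilde S-F_B)\succeq I$ by \eqref{eq:size}, and this is the only lower bound on the covariance used in Section \ref{sec:GA}. The quantities $s$, $\E|T-\E T|_F^2$ and $g(t)$ are sums over the blocks of non-negative terms, so they do not increase when a block is deleted.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Part (ii) is Theorem \ref{thm:lower} with $\vartheta_l=(l+1)^{-1-\chi}$. We prove part (i).

\subsection{The first three regimes}

Write the first term of $r_{n,d}$ as $\sqrt d\,\rho$. Then $\ve\lesssim\rho$ and $m^{-1/2}+m^{-\chi}\lesssim\rho$. Let $2<p\le4$. If $\chi\le1/2-1/p$, then $\kappa\lesssim m^{-\chi}\log(\mathrm em)$, and so $\kappa^p\lesssim m^{-2\chi}\lesssim\rho^2$. If $\chi>1/2-1/p$, then $\kappa^p\lesssim m^{1-p/2}$, which is $\lesssim\rho^2$ when $p=4$ or $\chi\le(p-2)/4$. In all these cases Theorem \ref{thm:general} gives $\W(S,G)\lesssim\sqrt d\,\rho$. The case $p>4$ follows from the case $p=4$.

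\subsection{The logarithmic gain}

It remains to treat $p<4$ and $\chi>(p-2)/4$. We show that
\[
\W^2(S,G)\lesssim\Lambda\{\log(\mathrm e+1/\Lambda)\}^{1-p/2}.
\]
Decreasing $\chi$ if necessary, assume $(p-2)/4<\chi<1/2$. Then $d\kappa^p\lesssim\Lambda$ and $d\ve^2\lesssim dm^{-2\chi}\le\Lambda$. By Theorem \ref{thm:general} we may assume that $\Lambda$ is smaller than any prescribed positive constant. Note that $1/m\le d/m\le\Lambda$.

Fix $\delta\in(0,1/8]$ with $2\chi(1-\delta)\ge p/2-1+\delta$. Let $M$ be the largest power of two not exceeding $m^{1-\delta}$, and set
\[
\beta=\Lambda^{\delta/4},\qquad t_0=\Lambda^{1/4},\qquad \alpha=\tfrac14\sqrt{\log(1/\Lambda)}\ge1 .
\]
Since $M/m\le\Lambda^\delta$, condition \eqref{eq:admissible} holds. Our target is $\Lambda\alpha^{2-p}$. Call a term \emph{negligible} if it is $\lesssim\Lambda^{1+c}$ for a constant $c>0$.

By Lemma \ref{lem:block}, $\|S-\tilde S\|_2^2\lesssim dM^{-2\chi}\lesssim\Lambda^{1+\delta}$, and the same bound holds for $d\ve^2$. By \eqref{eq:U},
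\begin{equation}\label{eq:small}
s\lesssim\Lambda^{15/16},\qquad \sum_B\p(U_B\ne0)\lesssim\Lambda^{7/8}.
\end{equation}
So the last three terms of \eqref{eq:master} are negligible.

For $\bar H_t$, the bound in Lemma \ref{lem:swap} is at most a constant times $|v|^b$ for every $b\in[1,3]$. With $b=p/2$ this gives $g(t)\lesssim\Lambda t^{-p/2}$. With $b=p-1$, Minkowski's and H\"older's inequalities give
\[
\|\bar H_t\|_2\lesssim t^{(1-p)/2}\sum_k\E|D_k||\Delta_k|^{p-1}\lesssim\Lambda t^{(1-p)/2}.
\]
Using \eqref{eq:Hbar} for $t\le t_0$ and the last bound for $t>t_0$, we get $[\bar H_t]^2\lesssim\Lambda t_0^{2-p/2}+\Lambda^2t_0^{2-p}$, which is negligible.

For $U$, the range $t\le t_0$ contributes at most $t_0^2s$, which is negligible. For $t>t_0$, the pair $(U,S_t)$ is obtained in law from $(U,S_{t_0})$ by adding independent noise to the second entry. By Jensen's inequality and \eqref{eq:A}, this range contributes at most $\E|\E(U\mid S_{t_0})|^2$. The following lemma thus completes the proof.

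\begin{lemma}
$\E|\E(U\mid S_{t_0})|^2\lesssim\Lambda\alpha^{2-p}$.
\end{lemma}

\begin{proof}
\emph{Step 1: tails of the block sums.} Let $w_k^0$ and $U_B^0$ be defined with the level $\beta_0=C_1\sqrt{M/m}$, which also satisfies \eqref{eq:admissible}. By \eqref{eq:rep},
\[
F_B=\E\Big(\sum_{k\in B}w_k^0D_k\Bigm|e\Big)+\E(U_B^0\mid e).
\]
With $q=2+2/\delta>p$, Lemma \ref{lem:mart} shows that the first term has $\mathcal L^q$ norm $\lesssim\sqrt{M/m}$. Markov's inequality and \eqref{eq:U} give
\begin{equation}\label{eq:tail}
\sum_B\p(|F_B|>\alpha)\lesssim\alpha^{-q}d(M/m)^{1/\delta}+\alpha^{-p}\Lambda\lesssim\alpha^{-p}\Lambda .
\end{equation}

\emph{Step 2: large jumps.} Let $\mathcal A_B=\{0<|U_B|\le\alpha,\ |F_B|\le\alpha\}$ and $\nu=\sum_B\p(\mathcal A_B)\lesssim\Lambda^{7/8}$. Put $U'=\sum_BU_B\Ind_{\mathcal A_B}$. We have $|\E(U-U')|=|\E U'|\le\alpha\nu$. By independence of the blocks, \eqref{eq:U} and \eqref{eq:tail},
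\[
\E|U-U'|^2\le\alpha^2\nu^2+\sum_B\big\{\alpha^{2-p}\E|U_B|^p+\alpha^2\p(|F_B|>\alpha)\big\}\lesssim\Lambda\alpha^{2-p}.
\]

\emph{Step 3: moderate jumps.} Choose a measurable $h:\R^d\to[0,1]$ with $h(S_{t_0})=\p(\bigcup_B\mathcal A_B\mid S_{t_0})$. Then $\E h(S_{t_0})\le\nu$. The conditional Cauchy--Schwarz inequality and independence of the blocks give
\begin{equation}\label{eq:moderate}
\E|\E(U'\mid S_{t_0})|^2\le\E\{h(S_{t_0})|U'|^2\}
\le\alpha^2\nu^2+\sum_B\E\big\{|U_B|^2\Ind_{\mathcal A_B}\E(h(S_{t_0})\mid\omega_B)\big\}.
\end{equation}
Fix $B$. Let $G_B\sim N(0,\Sigma-\Cov(F_B)+t_0I)$ and $h_B(x)=\E h(x+G_B)$. The total variation distance between $N(x,t_0I)$ and $N(y,t_0I)$ is at most $|x-y|/\sqrt{t_0}$. By Remark \ref{rem:loo}, the laws of $S_{t_0}-F_B$ and $G_B$ are therefore within total variation distance $\tau\lesssim\sqrt{\Lambda/t_0}=\Lambda^{3/8}$. Since $S_{t_0}-F_B$ is independent of $\omega_B$,
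\[
|\E(h(S_{t_0})\mid\omega_B)-h_B(F_B)|\le\tau .
\]
In particular $\E h_B(F_B)\le\nu+\tau$. As $\E|F_B|^2\le1$, there is $x_0$ with $|x_0|\le2$ and $h_B(x_0)\le2(\nu+\tau)$. Since $\Cov(G_B)\succeq I$, the Cauchy--Schwarz inequality applied to the Gaussian likelihood ratio gives
\[
h_B(x)\le h_B(x_0)^{1/2}\exp(|x-x_0|^2/2).
\]
On $\mathcal A_B$ we thus have $\E(h(S_{t_0})\mid\omega_B)\lesssim\mathrm e^{\alpha^2}\Lambda^{3/16}=\Lambda^{1/8}$. By \eqref{eq:small}, the right side of \eqref{eq:moderate} is $\lesssim\alpha^2\nu^2+\Lambda^{1/8}s\lesssim\Lambda^{17/16}$, which is negligible.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We give three examples. The one with the largest error proves the theorem.

Let $u_1,\dots,u_d$ be an orthonormal basis of $\R^d$ whose entries are bounded by $\sqrt{2/d}$, for instance $u_{b,j}=d^{-1/2}\{\cos(2\pi bj/d)+\sin(2\pi bj/d)\}$. We use the elementary bounds
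\begin{equation}\label{eq:marginal}
\W^2(S,G)\ge\sum_{b=1}^d\W^2(u_b^\top S,u_b^\top G),\qquad
|\E\mathrm e^{\mathrm i\lambda X}-\E\mathrm e^{\mathrm i\lambda X'}|\le|\lambda|\,\W(X,X'),
\end{equation}
the second for real $X,X'$. For i.i.d.\ observations $x_i=e_i$ we have $\theta_{0,j,p}\le2\|x_{1,j}\|_p$ and $\theta_{l,j,p}=0$ for $l\ge1$.

\subsection{A lattice example}

This is a rotated lattice example in the manner of \citet{Zhai}. Let the $x_i$ be i.i.d.\ and uniform on $\{\pm\sqrt d\,u_b:1\le b\le d\}$. Then $\Sigma=I$ and $|x_{i,j}|\le\sqrt2$. Each $u_b^\top S$ lies in $m^{-1/2}\mathbb Z$. Taking $\lambda=2\pi\sqrt m$ in \eqref{eq:marginal} gives $\W(S,G)\gtrsim\sqrt{d/m}=d/\sqrt n$.

\subsection{Heavy tails}

Let $k=\lceil\Lambda\rceil\le d$ and $\alpha\ge1$. Let the $x_i$ be i.i.d., each the sum of a standard Gaussian vector and an independent jump. With probability $\alpha^{-p}(d/n)^{p/2}$ the jump is uniform on $\{\pm\alpha\sqrt n\,u_b:1\le b\le k\}$, and otherwise it is zero. Then $\Sigma\succeq I$, and each coordinate of the jump has $p$-th absolute moment at most $2^{p/2}$. For $b\le k$, the variable $u_b^\top S$ is a standard normal plus $\alpha$ times an independent integer-valued variable of variance $\nu=\alpha^{-p}\Lambda/k\le1$.

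First take $\alpha=1$. At $\lambda=2\pi$ the characteristic functions of $u_b^\top S$ and $u_b^\top G$ are $\mathrm e^{-2\pi^2}$ and $\mathrm e^{-2\pi^2(1+\nu)}$. So $\W^2(S,G)\gtrsim k\nu^2=\Lambda^2/\lceil\Lambda\rceil$. This is the required bound when $\Lambda$ is bounded away from zero.

For small $\Lambda$ we have $k=1$, and we take $\alpha^2=32\log(1/\Lambda)$. Exactly one jump occurs with probability at least $\nu/2$, so $\p(u_1^\top S\ge\alpha)\ge\nu/8$. The variance of $u_1^\top G$ is at most $2$, so $\p(u_1^\top G>\alpha/2)\le\mathrm e^{-\alpha^2/16}=\Lambda^2\le\nu/16$. In every coupling, $|S-G|\ge\alpha/2$ with probability at least $\nu/16$. Hence $\W^2(S,G)\ge\Lambda\alpha^{2-p}/64$.

\subsection{Slowly decaying dependence}

Put $N=\lfloor m\rfloor$. By monotonicity of $\vartheta$,
\[
\sum_{0\le l\le m}\sqrt{l+1}\,\vartheta_l\lesssim1+\sum_{2\le l\le N/2}\sqrt l\,\vartheta_l .
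\]
The lattice example accounts for the first term on the right. For the second, let the $e_i$ be standard normal and define, for $1\le i\le N$,
\[
z_i=e_i+\sum_{l=2}^{i-1}\frac{\vartheta_l}{\sqrt l}\,e_{i-l}\sum_{l/2\le k<l}e_{i-k} .
\]
For $r\ge1$, $z_i$ is affine in $e_{i-r}$. The coefficient is a centered Gaussian variable, independent of $e_{i-r}$, with variance at most $\vartheta_r^2/2+\sum_{r<l\le2r}\vartheta_l^2/l\le2\vartheta_r^2$. Hence $\|z_i-z_i^{(i-r)}\|_q\le C_q\vartheta_r$ for all $r\ge0$ and $q\ge2$.

Let $V=N^{-1/2}\sum_{i=1}^Nz_i=V_1+V_2$, with linear part $V_1$ and quadratic part $V_2$. Then $\E V^2\ge1$, and $\|V\|_4\lesssim\sum_l\vartheta_l$ by \eqref{eq:proj} and Lemma \ref{lem:mart}. All coefficients are non-negative, so
\[
\E V^3\ge3\,\E V_1^2V_2=6N^{-3/2}\sum_{l=2}^{N-1}(N-l)\lfloor l/2\rfloor\frac{\vartheta_l}{\sqrt l}
\gtrsim N^{-1/2}\sum_{2\le l\le N/2}\sqrt l\,\vartheta_l .
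\]
For any coupling of $V$ with $V'\sim N(0,\E V^2)$,
\[
\E V^3=\E(V^3-V'^3)\le\|V-V'\|_2\,\|V^2+VV'+V'^2\|_2\lesssim\|V-V'\|_2 .
\]

Repeat the construction of the $z_i$ on each interval $((b-1)N,bN]$, $1\le b\le d$, with the innovations of that interval. Put $x_i=\sqrt{2d}\,z_iu_b$ on the $b$-th interval and $x_i=0$ for $i>dN$. Then $\theta_{l,j,p}\le2C_p\vartheta_l$. The variables $u_b^\top S$ are independent copies of $\sqrt{2dN/n}\,V$, and $1\le2dN/n\le2$. So $\Sigma\succeq I$, and \eqref{eq:marginal} gives
\[
\W(S,G)\gtrsim\frac d{\sqrt n}\sum_{2\le l\le N/2}\sqrt l\,\vartheta_l .
\]
This proves Theorem \ref{thm:lower}. \qed

\section{Preliminary results}\label{app:prelim}

The first lemma contains the Burkholder and Burkholder--Rosenthal inequalities in Hilbert space \citep{B73,B88,Pinelis}.

\begin{lemma}\label{lem:mart}
Let $\{h_k\}$ be a finite martingale difference sequence with values in a Euclidean space, and let $\E_{k-1}$ be conditional expectation given its past. For $q\ge2$,
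\begin{equation}\label{eq:BR}
\Big\|\sum_kh_k\Big\|_q\asymp\Big\|\Big(\sum_k|h_k|^2\Big)^{1/2}\Big\|_q
\asymp\Big\|\Big(\sum_k\E_{k-1}|h_k|^2\Big)^{1/2}\Big\|_q+\Big(\sum_k\E|h_k|^q\Big)^{1/q}.
\end{equation}
For $1<q\le2$,
\begin{equation}\label{eq:vBE}
\E\Big|\sum_kh_k\Big|^q\lesssim\sum_k\E|h_k|^q .
\end{equation}
The constants depend only on $q$. By separating odd and even indices, \eqref{eq:vBE} also holds for centered 1-dependent sequences.
\end{lemma}

The second is the transport inequality of \citet{FSWW} in the version with isotropic noise, which \citet[Section 3]{Ruan} derives for bounded vectors. We include the short argument for square-integrable ones.

\begin{lemma}\label{lem:transport}
Let $X$ be centered with positive definite covariance $\Sigma$, let $G\sim N(0,\Sigma)$, and let $Z\sim N(0,I)$ be independent of $X$. Then
\[
\W^2(X,G)\le2\int_0^\infty t\,\E\Big|\Sigma^{1/2}(\Sigma+tI)^{-3/2}\,\E\big(X-t^{-1/2}\Sigma Z\bigm|X+\sqrt tZ\big)\Big|^2dt .
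\]
\end{lemma}

\begin{proof}
Let $W$ be a standard Brownian motion independent of $X$, and put $y_s=sX+W_s$. By Bayes' formula, $a_s:=\E(X\mid y_u,\ u\le s)=\E(X\mid y_s)$. By L\'evy's characterization, $\tilde W_s=y_s-\int_0^sa_u\,du$ is a standard Brownian motion in the filtration of $y$. Put
\[
\Gamma_s=(\Sigma^{-1}+sI)^{-1},\qquad \mu_s=\Gamma_s^{-1}a_s-y_s=\Sigma^{-1}\E(X-\Sigma W_s\mid y_s).
\]
For $u<s$, the conditional means of $a_s$ and $y_s$ at time $u$ are $a_u$ and $y_u+(s-u)a_u$. So $\mu$ is a martingale. Since $d\Gamma_s/ds=-\Gamma_s^2$,
\[
\Gamma_sy_s-\int_0^s\Gamma_u\,d\tilde W_u=\int_0^s\Gamma_u^2\mu_u\,du .
\]
As $s\to\infty$, the left side tends in $\mathcal L^2$ to $X-\int_0^\infty\Gamma_u\,d\tilde W_u$, and this integral has law $N(0,\Sigma)$. By the martingale property, the second moment of the right side is
\[
2\int_0^s\E\{\mu_u^\top\Gamma_u^2(\Gamma_u-\Gamma_s)\mu_u\}\,du\le2\int_0^\infty\E(\mu_u^\top\Gamma_u^3\mu_u)\,du .
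\]
The substitution $t=1/u$ gives the stated bound.
\end{proof}

\end{document}
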